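# Polynomial-time bijections for the Selberg, Dixon–Anderson and q-Selberg integrals

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haupt's combinatorial proof of Selberg's formula uses signed sets and a non-bijective division, and requires the exponent of the Vandermonde product to be even. We give an explicit bijection for every positive integer exponent, computable in both directions in polynomial time. We also construct the direct bijection for the Dixon–Anderson identity that Haupt asked for. Finally, we give a weight-preserving bijection for the q-Selberg integral and its two-endpoint extension.

## 1. Known and new results

Write $[k]=\{1,\dots,k\}$. Fix positive integers $n,a,b,m$, and put
$$c=m/2,\qquad N=n(a+b-1)+m\binom n2 .$$
Let $\mathcal L_n(a,b)$ be the set of words that use each of the following $N$ distinct letters once:

- $x_1,\dots,x_n$, in this order;
- for each $i$, a group of $a-1$ letters that must precede $x_i$, and a group of $b-1$ letters that must follow it;
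- for each $i<j$, a group of $m$ letters that must lie between $x_i$ and $x_j$.

Stanley [St] observed that, for these parameters, Selberg's integral formula [Se] is equivalent to $|\mathcal L_n(a,b)|=\Sigma$, where
$$\Sigma=\frac{N!}{n!}\prod_{j=0}^{n-1}\frac{\Gamma(a+jc)\,\Gamma(b+jc)\,\Gamma(1+(j+1)c)}{\Gamma(a+b+(n+j-1)c)\,\Gamma(1+c)}. \tag{1}$$
He asked for a combinatorial proof.

### Previous work

The best result I know is Haupt's [H, Theorem 1.5], which proves the formula for even $m$ by following Anderson [An]. Using signed sets, Haupt obtains a bijection for the Dixon–Anderson identity multiplied by an extra factor [H, Theorem 2.2]. He removes that factor by a minimal-counterexample argument [H, Corollary 3.3].

As he explains in [H, §4], this gives a bijection only after multiplication by an auxiliary set, and he asks for a direct bijective proof of Corollary 3.3. He gives no running-time bound.

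Kim and Oh [KO] related (1), for all $m$, to Young books and posed two problems about them. Askey's q-analogues [As] were proved by Habsieger [Hb], Kadell [Ka] and Evans [E]. Kim–Okada [KOk] and Kim–Stanton [KS] gave combinatorial interpretations of q-Selberg integrals, but I know of no bijective evaluation for general integer parameters.

### New results

The underlying identities are classical. What is new is the bijections and their complexity bounds.

**Theorem 1 (Selberg).** Let $\varepsilon=1$ for even $m$ and $\varepsilon=2$ for odd $m$, and put
$$D=n!\prod_{j=0}^{n-1}\ \prod_{r=0}^{a-2+(n-1-j)m}\varepsilon(b+jc+r).$$
There is an explicit bijection
$$[D]\times\mathcal L_n(a,b)\longrightarrow[D\Sigma].$$
It and its inverse are computable in time polynomial in $N$. For even $m$, the integer $D$ divides $\prod_{j=0}^{n-1}(a+b+(n+j-1)c-1)!$.

The last product is part of the denominator in Haupt's Theorem 1.5. So that theorem, with denominators cleared, is realised by a polynomial-time bijection with no auxiliary set. The factor $[D]$ plays the role of the product of hook lengths in bijective proofs of the hook formula. The inverse map turns a uniform random integer into an exactly uniform word in worst-case polynomial time.

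Next let $s=(s_0,\dots,s_n)$ consist of positive integers, with sum $|s|$. Define two sets of words in distinct letters.

- A word of $\mathcal A(s)$ contains $x_0,y_1,x_1,\dots,y_n,x_n$ in this order. It has one further letter required to lie between $y_j$ and $y_k$ for each $j<k$, and $s_i-1$ letters required to lie between $x_i$ and $y_j$ for each $i,j$.
- A word of $\mathcal B(s)$ contains $x_0,\dots,x_n$ in this order. It has $s_i+s_j-1$ letters required to lie between $x_i$ and $x_j$ for each $i<j$.

**Theorem 2 (Dixon–Anderson).** There is an explicit bijection
$$[(|s|-1)!]\times\mathcal A(s)\longrightarrow\Big[\prod_i(s_i-1)!\Big]\times\mathcal B(s)$$
that preserves the position of every $x_i$. It and its inverse are computable in time polynomial in $|s|$.

With $\alpha_{2i+1}=s_i-1$, this is a bijection for exactly [H, Corollary 3.3]. It therefore answers Haupt's question. The application to Kim and Oh's problems is Corollary 9.

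For the q-analogue we use sets with integer weights. Sums are disjoint unions, products are Cartesian products with weights added, and multiplication by $q^d$ adds $d$ to all weights. Put
$$I(u,v)=\{z\in\mathbb Z:\min(u,v)\le z<\max(u,v)\},$$
where $z$ has weight $z$. For $0\le k\le\infty$ let $[k]_q=I(0,k)$, and for finite $k$ let $[k]_q!=[1]_q\cdots[k]_q$.

For a positive integer $c$ and $0\le M\le\infty$, define
$$P(\ell)=\prod_{i<j}\prod_{r=1-c}^{c}I(\ell_i,\ell_j+r),\qquad
f_{a,b}(u)=q^{bu}\prod_{r=1}^{a-1}[u+r]_q\prod_{r=1}^{b-1}[M-u+r]_q,$$
$$\mathcal Z_n(a,b,M)=\sum_{\ell\in\mathbb Z^n,\ 0\le\ell_i\le M}P(\ell)\prod_i f_{a,b}(\ell_i).$$

**Theorem 3 (q-Selberg).** Let $n,a,b,c$ be positive integers, let $(n-1)c\le M\le\infty$, and put $\kappa_n(b)=bc\binom n2+2c^2\binom n3$. There is an explicit weight-preserving bijection from
$$\mathcal Z_n(a,b,M)\prod_{j=0}^{n-1}\Big([a+b+(n+j-1)c-1]_q!\,[c]_q!\Big)$$
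to
$$q^{\kappa_n(b)}\prod_{j=0}^{n-1}\Big([a+jc-1]_q!\,[b+jc-1]_q!\,[(j+1)c]_q!\prod_{r=1}^{a+b-1+2jc}[M-jc+r]_q\Big).$$
In either direction, the number of arithmetic operations is polynomial in $n,a,b,c$ and the weight of the input.

To see the integral, put $t_i=q^{\ell_i}$ with $0<q<1$. For each pair $i<j$, the $2c$ numbers $t_i-q^rt_j$ have a common sign unless one vanishes. Hence the generating function of $\mathcal Z_n(a,b,M)$ is
$$(1-q)^{n-N}\sum_\ell\ \prod_i\Big(t_i\prod_{r=1}^{a-1}(1-q^rt_i)\prod_{r=1}^{b-1}(t_i-q^{M+r})\Big)\prod_{i<j}\prod_{r=1-c}^{c}(t_i-q^rt_j).$$
Up to normalisation, this is the Askey–Habsieger–Kadell integral when $M=\infty$. For finite $M$ it is the Askey–Evans integral with endpoints $q^{M+1}$ and $1$.

### Sources of the ideas

Sections 3 and 5 make bijective a form of Aomoto's integration by parts [Ao] and of its q-analogue [Ka]. Passing motion from one particle to the next resembles event-chain Monte Carlo [BKW]. The identity in Lemma 7(a) is Lagrange interpolation, which underlies Anderson's change of variables. Bijections for related hook-walk identities appear in [CKP]. Lemma 5 is the elementary case of the involution principle [GM]; the essential point here is that our orbits are provably short. The proofs below are self-contained.

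## 2. Operations on words

A *skeleton* is a list of letters in a prescribed order, written with $<$. A *tie* $\langle uv\rangle=\langle vu\rangle$ is an additional letter required to lie between the skeleton letters $u$ and $v$.

In Sections 2–4, a monomial in ties denotes the set of all admissible words in the skeleton and those ties. Repeated factors are distinct, numbered letters. When factors are selected, added or removed, we renumber them by a fixed convention that does not depend on the word.

We write $F/\tau$ for the monomial $F$ with the factor $\tau$ omitted. Sums are disjoint unions, $kF$ means $[k]\times F$, and $\cong$ denotes an explicit bijection. We identify $[k]\times[l]$ with $[kl]$ by quotient and remainder. Put
$$\langle U,V\rangle=\prod_{u\in U,\,v\in V}\langle uv\rangle,\qquad \Delta(U)=\prod_{u<v\text{ in }U}\langle uv\rangle .$$

**Extra letters.** Suppose a bijection preserves word length and the positions of certain skeleton letters. Then it still applies in the presence of extra letters whose constraints involve only those skeleton letters and one another. We apply it to the relevant subword and leave the extra letters in place.

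In particular, a length-preserving bijection that fixes all skeleton positions can be multiplied by any monomial. Call such a bijection *local*. We need two of them.

For $t<u<v$, comparing the tie with $u$ gives
$$\langle tv\rangle\cong\langle tu\rangle+\langle uv\rangle. \tag{2}$$
For $t<u<v<w$, we have
$$\langle tv\rangle\langle uw\rangle\cong\langle tu\rangle\langle vw\rangle+\langle tw\rangle\langle uv\rangle. \tag{3}$$
To define (3), call the two ties on the left $e$ and $f$, in that order.

- If $f$ precedes $v$, rename $(e,f)$ as $(\langle tw\rangle,\langle uv\rangle)$.
- If $f$ follows $v$ and $e$ follows $u$, rename them as $(\langle uv\rangle,\langle tw\rangle)$.
- Otherwise rename them as $(\langle tu\rangle,\langle vw\rangle)$.

The first two cases give all words of the second summand, according as $\langle tw\rangle$ precedes or follows $v$. The third case gives the first summand.

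**Lemma 4 (slide).** Let $u<y<v$ be consecutive skeleton letters, and let the monomial $F$ contain $\langle yv\rangle$. Call a tie $\langle yz\rangle$ of $F$ *left* if $z<y$, and *right* if $z>y$. Let $F^\circ$ be the set of words of $F$ in which $y$ immediately follows $u$, with $y$ then deleted. Then
$$F^\circ+\sum_{\tau\text{ left}}F/\tau\ \cong\ \sum_{\tau\text{ right}}F/\tau .$$
The bijection preserves length and the positions of all skeleton letters other than $y$. If $F$ contains $\langle uy\rangle$, then $F^\circ$ is empty.

*Proof.* Fix the relative order of all letters of a word of $F$ except $y$. The admissible places for $y$ form an interval. Sliding $y$ is therefore a bijection from words with $y$ in its leftmost place to words with $y$ in its rightmost place.

The letter $y$ is leftmost exactly when it is immediately preceded by $u$ or by a left tie. It is rightmost exactly when it is immediately followed by a right tie, since $\langle yv\rangle$ separates it from $v$.

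Deleting $\tau$ identifies the words in which a given tie $\tau$ of $y$ is adjacent to $y$ with all of $F/\tau$. Every insertion, deletion and movement occurs between $u$ and $v$, which gives the assertion about positions. The last assertion is immediate. ∎

**Lemma 5 (iteration).** Let $\phi:S+R\to T+R$ be a bijection of finite sets. Starting in $S$ and applying $\phi$ until $T$ is reached defines a bijection $S\to T$.

*Proof.* Draw an arrow from each element to its image. Elements of $S$ have one outgoing arrow and no incoming arrow, elements of $T$ have the reverse, and elements of $R$ have one of each. The components are thus cycles inside $R$ and paths from $S$ to $T$. ∎

## 3. Proof of Theorem 1

Use the skeleton $0<x_1<\dots<x_n<1$. Here $0$ and $1$ are dummy end letters, not counted in the length. Then $\mathcal L_n(a,b)$ is the monomial
$$w=\prod_i\langle 0x_i\rangle^{a-1}\langle x_i1\rangle^{b-1}\prod_{i<j}\langle x_ix_j\rangle^m .$$
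For $K\subseteq[n]$ put
$$w_K=w\prod_{i\in K}\langle 0x_i\rangle\prod_{i\notin K}\langle x_i1\rangle,\qquad \mathcal E_k=\sum_{|K|=k}w_K .$$
Thus $\mathcal E_0=\mathcal L_n(a,b+1)$ and $\mathcal E_n=\mathcal L_n(a+1,b)$. Also put
$$h_a(p)=pa+m\binom p2=p\,(a+(p-1)c).$$

**Proposition 6.** For $1\le k\le n$ there is a bijection
$$h_a(n-k+1)\,\mathcal E_{k-1}\cong h_b(k)\,\mathcal E_k$$
that uses at most $n$ slides and $n+1$ applications of (2).

*Proof.* For $|K|=k-1$ and $i\notin K$, put
$$v_{K,i}=w_K\langle 0x_i\rangle=w_{K\cup i}\langle x_i1\rangle .$$
Call $i$ the *active index*. In this monomial $x_i$ is tied to both of its skeleton neighbours. Sliding it gives
$$a\,w_K+m\sum_{j<i}\frac{v_{K,i}}{\langle x_ix_j\rangle}\ \cong\ b\,w_{K\cup i}+m\sum_{j>i}\frac{v_{K,i}}{\langle x_ix_j\rangle}. \tag{4}$$

Now let $i<j$. If $|K|=k-1$ and $i,j\notin K$, splitting $\langle 0x_j\rangle$ at $x_i$ by (2) gives
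$$w_K+\frac{v_{K,i}}{\langle x_ix_j\rangle}\ \cong\ \frac{v_{K,j}}{\langle x_ix_j\rangle}. \tag{5}$$
If $|J|=k$ and $i,j\in J$, splitting $\langle x_i1\rangle$ at $x_j$ gives
$$\frac{v_{J\setminus i,\,i}}{\langle x_ix_j\rangle}\ \cong\ w_J+\frac{v_{J\setminus j,\,j}}{\langle x_ix_j\rangle}. \tag{6}$$

Take the disjoint union of all instances of (4) and of $m$ copies of all instances of (5) and (6). Each term $v_{K,i}/\langle x_ix_j\rangle$ occurs $m$ times on each side:

- for $j>i$, it occurs on the right of (4) and on the left of exactly one instance of (5) or (6);
- for $j<i$, it occurs on the left of (4) and on the right of exactly one instance of (5) or (6).

Let $R$ be the union of these terms, with multiplicity $m$. The remaining terms are $h_a(n-k+1)$ copies of each $w_K$ on the left and $h_b(k)$ copies of each $w_J$ on the right. Apply Lemma 5.

Along an orbit, slides alternate with the moves (5) and (6). A move between two slides strictly increases the active index. Hence there are at most $n$ slides. ∎

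**Transfer.** Put $\mathcal F_k=k!\,(n-k)!\,\mathcal E_k$. Multiplying Proposition 6 by $\varepsilon(k-1)!(n-k)!$ gives
$$\varepsilon(a+(n-k)c)\,\mathcal F_{k-1}\cong\varepsilon(b+(k-1)c)\,\mathcal F_k .$$
Both coefficients are integers. Composing over $k$ gives
$$n!\prod_{j=0}^{n-1}\varepsilon(b+jc)\cdot\mathcal L_n(a+1,b)\ \cong\ n!\prod_{j=0}^{n-1}\varepsilon(a+jc)\cdot\mathcal L_n(a,b+1). \tag{7}$$

**Deletion.** A word of $\mathcal L_n(1,b)$, of length $N'$ say, starts with $x_1$. Delete that letter. Each tie $\langle x_1x_j\rangle$ becomes $\langle 0x_j\rangle$. The $b-1$ ties $\langle x_11\rangle$ become unconstrained, so we record their positions and delete them too. This gives
$$\mathcal L_n(1,b)\cong\frac{(N'-1)!}{(N'-b)!}\,\mathcal L_{n-1}(m+1,b), \tag{8}$$
where $\mathcal L_0$ is a single point.

**The algorithm.** At stage $0$, perform $a-1$ transfers and one deletion. At each stage $s=1,\dots,n-1$, perform $m$ transfers and one deletion. Each transfer returns the factor $(n-s)!$ that it uses, so a single factor $[n!]$ serves throughout.

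Just before the deletion at stage $s$, the word lies in $\mathcal L_{n-s}(1,a+b-1+sm)$. Its length is
$$N_s=(n-s)\,(a+b-1+(n-1+s)c).$$

We now collect the factors. Gamma quotients below only abbreviate finite products. We omit the powers of $\varepsilon$, which are equal on the two sides.

The index $j$ in (7) occurs at stages $0,\dots,n-1-j$. So the transfers contribute, on the left,
$$\prod_{j=0}^{n-1}\ \prod_{r=0}^{a-2+(n-1-j)m}(b+jc+r)=\prod_{j=0}^{n-1}\frac{\Gamma(a+b-1+(n-1+j)c)}{\Gamma(b+jc)}. \tag{9}$$
Here we replaced $j$ by $n-1-j$ in the numerator. Together with $n!$ and the powers of $\varepsilon$, this is $D$.

Put $g_j=\Gamma(1+jc)$. On the right, stage $0$ contributes $\prod_{j<n}\Gamma(a+jc)/g_j$. A later stage with $p=n-s$ contributes $\prod_{j<p}g_{j+2}/g_j=g_pg_{p+1}/g_1$. The total is
$$\prod_{j=0}^{n-1}\Gamma(a+jc)\,\frac{g_{j+1}}{g_1}. \tag{10}$$
With $N_n=0$, the deletions contribute, on the right,
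$$\prod_{s=0}^{n-1}\frac{(N_s-1)!}{N_{s+1}!}=\frac{N!}{n!\prod_{s=0}^{n-1}(a+b-1+(n-1+s)c)}. \tag{11}$$
The product of (10) and (11) equals $\Sigma$ times (9). We have therefore constructed $[D]\times\mathcal L_n(a,b)\cong[D\Sigma]$.

Proposition 6 is used $n(a-1)+m\binom n2\le N$ times, so there are at most $nN$ slides. All integers involved have $O(N\log N)$ bits. This proves the time bound in both directions.

Finally, let $m$ be even. The quotient of $\prod_j(a+b+(n+j-1)c-1)!$ by (9) is
$$\prod_{j=0}^{n-1}(a+b-1+(n-1+j)c)\,(b+jc-1)!.$$
We must show that $n!$ divides it, which is trivial for $n=1$. For $c=1$ it contains a product of $n$ consecutive integers. For $c,n\ge2$ it contains $(b+(n-1)c-1)!$, and $b+(n-1)c-1\ge n$. ∎

## 4. Proof of Theorem 2

### Lagrange interpolation without signs

Let $\infty$ be a formal symbol to the right of the whole skeleton. It is not a letter, and $\langle u\infty\rangle$ means the empty product.

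A *block* is a sequence of skeleton letters
$$y_1<x_1<y_2<\dots<x_{p-1}<y_p,$$
except that we allow $y_p=\infty$. Let $Y$ and $X$ be its sets of $y$'s and $x$'s. For $u\in Y$ put
$$T(u)=\Delta(Y\setminus u)\,\langle u,X\rangle .$$

**Lemma 7.** There are local bijections as follows, each using $O(p^2)$ applications of (2) and (3).

(a) If $t$ is a skeleton letter or $\infty$, and $t<y_1$ or $t>y_p$, then
$$\Delta(Y)\langle t,X\rangle\cong\sum_{u\in Y}T(u)\langle t,Y\setminus u\rangle .$$

(b) If $x\in X$, then
$$\sum_{u\in Y,\ u<x}\frac{T(u)}{\langle ux\rangle}\cong\sum_{v\in Y,\ v>x}\frac{T(v)}{\langle vx\rangle}.$$

*Proof.* We use induction on $p$. For $p=1$, part (a) is the identity map and (b) is vacuous.

For $p>1$, cut the block at $x\in X$ into a left block $(Y_1,X_1)$ and a right block $(Y_2,X_2)$. Let $T_1,T_2$ be their associated monomials. For $u\in Y_1$ and $v\in Y_2$ put
$$C(u,v)=T_1(u)\,T_2(v)\,\langle Y_1,Y_2\rangle/\langle uv\rangle .$$
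We have
$$T(u)/\langle ux\rangle=T_1(u)\langle Y_1\setminus u,Y_2\rangle\cdot\Delta(Y_2)\langle u,X_2\rangle .$$
Apply (a) to the right block with $t=u$. Symmetrically, apply (a) to the left block with $t=v$. This gives
$$\frac{T(u)}{\langle ux\rangle}\cong\sum_{v\in Y_2}C(u,v),\qquad \frac{T(v)}{\langle vx\rangle}\cong\sum_{u\in Y_1}C(u,v). \tag{12}$$
Both sides of (b) are thus in bijection with $\sum_{u,v}C(u,v)$.

For (a), apply the induction hypothesis to both smaller blocks with the given $t$:
$$\Delta(Y)\langle t,X\rangle\cong\sum_{u,v}C(u,v)\,\langle t,Y\setminus\{u,v\}\rangle\,\langle uv\rangle\langle tx\rangle .$$
Since $u<x<v$ and $t$ lies outside the block,
$$\langle uv\rangle\langle tx\rangle\cong\langle ux\rangle\langle tv\rangle+\langle vx\rangle\langle tu\rangle .$$
This is (3), or (2) when $t$ or $v$ is $\infty$. We obtain
$$\sum_u\langle ux\rangle\langle t,Y\setminus u\rangle\sum_vC(u,v)\ +\ \sum_v\langle vx\rangle\langle t,Y\setminus v\rangle\sum_uC(u,v).$$
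The inverses of (12) turn this into the right side of (a).

In (a), always cut in the middle. Any one word then undergoes one elementary move and three recursive calls, on blocks with at most $\lceil p/2\rceil$ letters $y$. The cost in either direction is $O(p^{\log_23})=O(p^2)$. Part (b) uses two calls to (a). ∎

### The reduction step

Now take the skeleton $x_0<y_1<x_1<\dots<y_n<x_n$. Put
$$X=\{x_1,\dots,x_n\},\qquad Y=\{y_1,\dots,y_n\},\qquad G=\prod_{i=0}^n\langle x_i,Y\rangle^{s_i-1},$$
so that $\mathcal A(s)=\Delta(Y)\,G$.

**Proposition 8.** For $n\ge1$ there is a polynomial-time bijection, preserving length and the positions of all $x_i$,
$$(|s|-1)\,\mathcal A(s)\cong
\begin{cases}
(s_0-1)\,\mathcal A(s_0-1,s_1,\dots,s_n)\,\langle x_0,X\rangle,& s_0\ge2,\\[2pt]
\mathcal A(s_1,\dots,s_n)\prod_{l=1}^n\langle x_0x_l\rangle^{s_l},& s_0=1.
\end{cases}$$
In the second line, $y_1$ is omitted from the skeleton.

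*Proof.* Put $V_k=\Delta(Y\setminus y_k)\langle y_k,X\rangle\,G$. In $V_k$, the letter $y_k$ has no ties to the other $y$'s. It has $d_l$ ties to $x_l$, where $d_0=s_0-1$ and $d_l=s_l$ for $l\ge1$.

Write $V_{kl}=V_k/\langle y_kx_l\rangle$ whenever $d_l>0$. Sliding $y_k$ gives
$$V_k^\circ+\sum_{l<k}d_lV_{kl}\ \cong\ \sum_{l\ge k}d_lV_{kl}. \tag{13}$$
The set $V_k^\circ$ is empty unless $k=1$ and $s_0=1$. In that case, deleting $y_1$ turns each $\langle y_1x_l\rangle$ into $\langle x_0x_l\rangle$. So $V_1^\circ$ is the set in the second line of the proposition.

Apply Lemma 7 to the block $y_1<x_1<\dots<y_n<x_n<\infty$. For this block, $T(y_k)G=V_k$ and $T(\infty)G=\mathcal A(s)$. Part (b), multiplied by $G$, gives
$$\sum_{k\le l}V_{kl}\ \cong\ \mathcal A(s)+\sum_{k>l}V_{kl}\qquad(1\le l\le n). \tag{14}$$
If $s_0\ge2$, part (a) with $t=x_0$, multiplied by $G/\langle x_0,Y\rangle$, gives
$$\mathcal A(s_0-1,s_1,\dots,s_n)\langle x_0,X\rangle\ \cong\ \mathcal A(s)+\sum_kV_{k0}. \tag{15}$$

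Take the disjoint union of (13) for all $k$, of $d_l$ copies of (14) for each $l\ge1$, and of $d_0$ copies of (15). Since $\sum_ld_l=|s|-1$, the result is
$$S+R\cong(|s|-1)\mathcal A(s)+R,\qquad R=\sum_{k,l}d_lV_{kl},$$
where $S$ is the right side of the proposition. Apply Lemma 5. Every move preserves length and the positions of the $x_i$.

A slide of $y_k$ ends in some $V_{kl}$ with $l\ge k$. Then (14) either ends the orbit or leads to a slide of $y_{k'}$ with $k'>l$. An orbit therefore has at most $n$ slides and $n+1$ calls to Lemma 7. ∎

Apply Proposition 8 a total of $s_0$ times, carrying the new ties $\langle x_0x_l\rangle$ along as extra letters. This gives
$$\frac{(|s|-1)!}{(|s|-s_0-1)!}\,\mathcal A(s)\cong(s_0-1)!\,\mathcal A(s_1,\dots,s_n)\prod_{l=1}^n\langle x_0x_l\rangle^{s_0+s_l-1}.$$
Multiply by $(|s|-s_0-1)!$ and use induction on $n$, the case $n=0$ being trivial. The proposition is used fewer than $|s|$ times in all. This proves Theorem 2. ∎

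### Young books

Take $m$ shifted staircases of size $n$, called pages, sharing their main diagonal. Given a word of $\mathcal L_n(1,1)$, write the position of $x_i$ in cell $(i,i)$. Write the position of the $r$th tie $\langle x_ix_j\rangle$ in cell $(i,j)$ of page $r$.

These fillings are the *Selberg books* $\mathrm{SB}(n,m)$ of [KO]. Those with increasing rows and columns are the *Young books* $\mathrm{YB}(n,m)$.

**Corollary 9.** There is a polynomial-time bijection, preserving the diagonal entries,
$$\mathrm{SB}(n,m)\cong\big[(1!\,2!\cdots(n-1)!)^m\big]\times\mathrm{YB}(n,m).$$

*Proof.* A page is increasing exactly when each of its diagonals interlaces the preceding one. Apply the inverse of Theorem 2, with all $s_i=1$, to one page $\Delta(x_1,\dots,x_n)$. It produces an element of $[(n-1)!]$, an interlacing diagonal $y_1,\dots,y_{n-1}$, and the ties $\Delta(y_1,\dots,y_{n-1})$.

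Repeat with the $y$'s, treating earlier diagonals and other pages as extra letters. Continue until the page is filled, and do the same on every page. ∎

Kim and Oh's Problems 3.1 and 3.2 ask for combinatorial proofs of this relation and of the resulting product formula for $|\mathrm{YB}(n,m)|$. Corollary 9 and Theorem 1 give polynomial-time bijections for both, for every $m$. A signed-set proof of the first relation can also be extracted from [H, Theorem 2.2].

## 5. Proof of Theorem 3

In this section products are Cartesian, and $\cong$ preserves weights.

A *family* $f$ assigns a weighted set $f(u)$ to each integer $u$, and is empty outside $0\le u\le M$. Put
$$\mathcal C(f_1,\dots,f_n)=\sum_\ell P(\ell)\prod_if_i(\ell_i),\qquad J_g(u)=I(0,g-u),\qquad |\ell|=\sum_i\ell_i .$$
Families are multiplied pointwise. In an argument list, $f^{(p)}$ means $p$ consecutive copies of $f$.

If $P(\ell)$ is nonempty, then for each $i<j$ either $\ell_j\ge\ell_i+c$ or $\ell_i>\ell_j+c$. In both cases the $2c$ coordinates belonging to that pair have nonnegative sum. So all weights in $P(\ell)$ are nonnegative.

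### Two elementary moves

**Lemma 10 (exchange).** If $g\ge M$ or $g\le-c$, there is a bijection preserving $|\ell|$,
$$\mathcal C(\dots,fJ_g,f,\dots)\cong\mathcal C(\dots,f,fJ_{g+c},\dots).$$

*Proof.* If $g=\infty$, then $J_g(u)$ does not depend on $u$, and the claim is immediate. Assume $g$ is finite.

Let the displayed entries be in places $i,i+1$. Fix the other coordinates of $\ell$ and the unordered pair $\{\ell_i,\ell_{i+1}\}=\{u,v\}$, with $u\le v$. We may assume $v-u\ge c$, since otherwise both sides are empty.

The following factors are common to the two orders $(u,v)$ and $(v,u)$:

- the factor $f(u)f(v)$;
- the product of all factors involving any other index;
- the factors of $P$ for the pair $(i,i+1)$ with $|r|<c$.

For the last item, translate $I(u,v+r)$ by $-r$ to get $I(v,u-r)$. These translations sum to zero.

The remaining factor of $P$ is $P_+=I(u,v+c)$ for the order $(u,v)$, and $P_-=I(u+c,v)$ for the order $(v,u)$. So we need
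$$J_g(u)P_++J_g(v)P_-\cong J_{g+c}(v)P_++J_{g+c}(u)P_- . \tag{16}$$
Let $Q_\pm$ be the translate of $P_\pm$ by $\theta=g-u-v$. Thus
$$Q_+=I(g-v,\,g+c-u),\qquad Q_-=I(g+c-v,\,g-u).$$
If $g\ge M$, we have the disjoint decompositions
$$J_g(u)=J_{g+c}(v)+Q_-,\qquad J_{g+c}(u)=J_g(v)+Q_+ .$$
If $g\le-c$, we have instead
$$J_{g+c}(v)=J_g(u)+Q_-,\qquad J_g(v)=J_{g+c}(u)+Q_+ .$$
In either case, use the identity on the common parts of the two sides of (16). What remains is $Q_-P_+$ on one side and $Q_+P_-$ on the other. These are matched by $(z,e)\mapsto(e+\theta,\,z-\theta)$. ∎

**Lemma 11 (rotation).** Put $f^-(u)=f(u-1)$, and assume that $f(M)$ is empty if $M$ is finite. There is a bijection increasing $|\ell|$ by one,
$$q^{(n-1)c}\,\mathcal C(f_1,\dots,f_{n-1},f)\cong\mathcal C(f^-,f_1,\dots,f_{n-1}).$$

*Proof.* Send $\ell$ to $(\ell_n+1,\ell_1,\dots,\ell_{n-1})$. For each $j<n$, translation by $1-r$ takes $I(\ell_j,\ell_n+r)$ to $I(\ell_n+1,\ell_j+1-r)$. The map $r\mapsto1-r$ permutes $\{1-c,\dots,c\}$, and the translations sum to $c$ for each $j$. ∎

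We also use two interval decompositions, valid for positive integers $A$ and $B$:
$$q^AJ_{-A}\cong[A]_q+J_0,\qquad J_{M+B}\cong[B]_q+q^BJ_M . \tag{17}$$

### Transfer

Put $\lambda=f_{a+1,b}$ and $\rho=f_{a,b+1}$. For $h\ge0$ we have $J_{-h}(u)\cong q^{-h-u}[u+h]_q$ and $J_{M+h}(u)=[M-u+h]_q$. Comparing factors gives
$$q^a\rho J_{-a}\cong\lambda J_{M+b},\qquad q^b(\lambda J_M)^-\cong\rho J_0 . \tag{18}$$

Let $\mathcal W_k=\mathcal C(\rho^{(n-k)},\lambda^{(k)})$. For $1\le k\le n$, put $A=a+(n-k)c$ and $B=b+(k-1)c$, and let
$$U=\mathcal C(\rho J_0,\rho^{(n-k)},\lambda^{(k-1)}),\qquad V=\mathcal C(\rho^{(n-k)},\lambda^{(k-1)},\lambda J_M).$$
Then
$$\begin{aligned}
[A]_q\mathcal W_{k-1}+U
&\cong q^A\,\mathcal C(\rho J_{-A},\rho^{(n-k)},\lambda^{(k-1)})&&\text{by (17)}\\
&\cong q^A\,\mathcal C(\rho^{(n-k)},\rho J_{-a},\lambda^{(k-1)})&&\text{by } n-k \text{ exchanges}\\
&\cong q^{(n-k)c}\,\mathcal C(\rho^{(n-k)},\lambda J_{M+b},\lambda^{(k-1)})&&\text{by (18)}\\
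&\cong q^{(n-k)c}\,\mathcal C(\rho^{(n-k)},\lambda^{(k-1)},\lambda J_{M+B})&&\text{by } k-1 \text{ exchanges}\\
&\cong q^{(n-k)c}[B]_q\mathcal W_k+q^{b+(n-1)c}V&&\text{by (17)}\\
&\cong q^{(n-k)c}[B]_q\mathcal W_k+U&&\text{by rotation and (18).}
\end{aligned}$$

Every element of $U$ or of any $\mathcal W_k$ has weight at least $|\ell|$. These sets therefore have finitely many elements of each weight, even when $M=\infty$. Apply Lemma 5 to each weight separately to remove $U$, and compose over $k$.

Put $\widehat{\mathcal Z}_n(a,b,M)=q^{-\kappa_n(b)}\mathcal Z_n(a,b,M)$. Since $\sum_k(n-k)c=\kappa_n(b+1)-\kappa_n(b)$, we obtain
$$\prod_{j=0}^{n-1}[b+jc]_q\cdot\widehat{\mathcal Z}_n(a+1,b,M)\cong\prod_{j=0}^{n-1}[a+jc]_q\cdot\widehat{\mathcal Z}_n(a,b+1,M). \tag{19}$$

### Deletion

Now put $f=f_{1,b}$ and $B=b+(n-1)c$. Split $\mathcal C(fJ_{M+b},f^{(n-1)})$ into the part $S$ with $\ell_1=0$ and the part $U'$ with $\ell_1\ge1$.

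The family $q^b(fJ_M)^-$ is empty at $0$ and agrees with $fJ_{M+b}$ elsewhere. So $n-1$ exchanges, (17) and a rotation give
$$\begin{aligned}
S+U'&\cong[B]_q\,\mathcal Z_n(1,b,M)+q^B\,\mathcal C(f^{(n-1)},fJ_M)\\
&\cong[B]_q\,\mathcal Z_n(1,b,M)+U'.
\end{aligned}$$
Again all weights are at least $|\ell|$, and Lemma 5 removes $U'$.

In $S$ we must have $\ell_j\ge c$ for $j\ge2$. Write $\ell_j=\ell'_j+c$. The factors of $S$ are then as follows.

- The first family contributes $\prod_{r=1}^b[M+r]_q$.
- The pair $(1,j)$ contributes $\prod_{r=1}^{2c}[\ell'_j+r]_q$.
- The family in place $j$ contributes $q^{bc}q^{b\ell'_j}\prod_{r=1}^{b-1}[M-c-\ell'_j+r]_q$.
- The other pairs contribute $q^{2c^2\binom{n-1}2}P(\ell')$.

Since $bc(n-1)+2c^2\binom{n-1}2=\kappa_n(b)-\kappa_{n-1}(b)$, this proves
$$[b+(n-1)c]_q\,\widehat{\mathcal Z}_n(1,b,M)\cong\prod_{r=1}^b[M+r]_q\cdot\widehat{\mathcal Z}_{n-1}(2c+1,b,M-c). \tag{20}$$
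Here $\widehat{\mathcal Z}_0$ is one point of weight zero, whatever its arguments.

### Assembly

Run the stages of Section 3 with $m=2c$, using (19) and (20) in place of (7) and (8).

The calculations (9) and (10) only reorder and telescope factors. They therefore remain valid as identities of multisets, with $\Gamma(k)$ standing for the factors $[1]_q,\dots,[k-1]_q$. Thus (9) lists the transfer factors on the left, and (10) lists those on the right.

The deletion at stage $s$ has parameters $n-s$, $a+b-1+2sc$ and $M-sc$ in place of $n$, $b$ and $M$. It contributes $[a+b-1+(n-1+s)c]_q$ on the left, and
$$\prod_{r=1}^{a+b-1+2sc}[M-sc+r]_q$$
on the right. Multiplying the composite bijection by $q^{\kappa_n(b)}\prod_j\big([b+jc-1]_q!\,[c]_q!\big)$ gives the bijection in Theorem 3.

It remains to bound the running time. Lemma 5 is used at most $N$ times. Each arrival in $U$ or $U'$ increases $|\ell|$ by exactly one. At both ends of an orbit, $|\ell|$ lies between $0$ and the weight of the configuration.

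That weight is at most the input weight plus a polynomial in $n,a,b,c$. Indeed, the factors $[k]_q$ have nonnegative weights, and all weight shifts above are polynomially bounded. Hence every orbit has polynomial length, and each of its steps uses polynomially many arithmetic operations. ∎
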